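\documentclass[12pt,fleqn]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=22mm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{definition}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\sr}{\mathcal S}
\newcommand{\ve}{\varepsilon}
\newcommand{\va}{\varphi}
\DeclareMathOperator{\supp}{supp}

\title{A short proof of the characterization of Besov spaces\\
via integrable mollifiers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lamy and Mironescu determined the kernels $\rho\in L^1$ for which the size of
$f-f\ast\rho_\ve$ describes the Besov spaces $B^s_{p,q}$. We give a short proof
of their theorem. Both halves of the norm equivalence come from one elementary
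lemma, which rests only on the convergence of approximate identities in $L^1$.
The proof includes $q=\infty$, and shows that the test function in their
criterion need only be integrable. As a complement, we describe the finite
measures for which the one sided estimate remains true.
\end{abstract}

\tableofcontents

\section{Introduction}\label{s1}

The smoother a function $f$ on $\R^n$ is, the faster it is approached by its
mollifications $f\ast\rho_\ve$, where $\rho_\ve(x)=\ve^{-n}\rho(x/\ve)$. If
$\rho$ is in the Schwartz class $\sr$, $\int\rho=1$ and $0<s<1$, this principle
takes the precise form
\begin{equation}\label{equiv}
\|f\|_{B^s_{p,q}}\sim\|f\|_{L^p}+[f]_\rho,\quad\text{where }
[f]_\rho:=\left(\int_0^1\|f-f\ast\rho_\ve\|_{L^p}^q\,
\frac{d\ve}{\ve^{sq+1}}\right)^{1/q}.
\end{equation}
Here $1\le p,q\le\infty$, and
$[f]_\rho:=\sup_{0<\ve<1}\ve^{-s}\|f-f\ast\rho_\ve\|_{L^p}$ when $q=\infty$.
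For each $s>0$, Lamy and Mironescu \cite{LM} found a necessary and sufficient
condition for a kernel $\rho\in L^1$ to satisfy \eqref{equiv} for all $p$ and
$q$. The purpose of this note is to simplify the proof of their result.

The argument in \cite{LM} runs as follows. The integral in \eqref{equiv} is
turned into a family of dyadic sums, to be estimated uniformly in an extra
parameter. The inequality ``$\lesssim$'' is obtained by absorption, with the
help of a lemma on kernels of zero mean. For ``$\gtrsim$'', the hypothesis,
which concerns one test function $\eta$, is first transferred to all of $\sr$ in
a discrete and uniform version. This uses the expansion of a Schwartz function
along the dyadic dilates of $\eta$ \cite[Lemma 2, p.~93]{stein} and a double
summation. High and low frequencies are then treated separately, and Schur's test
concludes. Details for the case $q=\infty$ were added by Brasseur \cite{brasseur}.

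There is also an older theory, due to Shapiro \cite{shapiro} and to Boman and
Shapiro \cite{BS}, which compares the moduli of continuity generated by two
measures through local division of Fourier transforms. For characterizations of
Besov spaces by non smooth kernels, based on Calder\'on's formula and on
regularity assumptions on the Fourier transform, see Bui and Candy \cite{BC}.

The proof below needs no expansion of test functions, no uniform discrete
estimates and no Schur test. Apart from the definition of $B^s_{p,q}$, it uses
the inequalities of Young and Minkowski and the continuity of translations in
$L^1$.

We begin with the half of \eqref{equiv} that holds for all kernels; this is
\cite[Theorem 1.1]{LM}.\footnote{Numbers refer to the arXiv version of \cite{LM}.}

\begin{theorem}\label{t1}
Suppose that $\rho\in L^1$ has integral $1$. For $s>0$ and $1\le p,q\le\infty$,
\begin{equation}\label{lower}
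\|f\|_{B^s_{p,q}}\lesssim\|f\|_{L^p}+[f]_\rho,\quad\forall\, f\in L^p.
\end{equation}
\end{theorem}

The other half can be tested on a single function. The equivalence of items 1
and 3 in the next statement is \cite[Theorem 1.3]{LM}. Item 2 is a slight
improvement that comes with the proof.

\begin{theorem}\label{t2}
Suppose that $\rho\in L^1$ has integral $1$, and fix $s>0$. Each of the
following properties implies the other two.
\begin{enumerate}
\item Some $\eta\in\sr$ satisfies
\begin{equation}\label{test}
\int\eta\ne0\quad\text{and}\quad
\int_0^1\|\eta-\eta\ast\rho_\ve\|_{L^1}\,\frac{d\ve}{\ve^{s+1}}<\infty.
\end{equation}
\item Some $\eta\in L^1$ satisfies \eqref{test}.
\item The equivalence \eqref{equiv} holds on $L^p$, for all $1\le p,q\le\infty$.
\end{enumerate}
\end{theorem}

\begin{remark}
Both theorems follow from the fact that a mollifier almost preserves low
frequencies and almost removes high ones (Lemma \ref{key}). The second half of
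this fact, applied to $\rho$, gives Theorem \ref{t1}. This is the absorption
argument of \cite{LM} in a shorter form. The main simplification is to apply the
first half \emph{to the test function $\eta$}. It allows us to convolve the error
$f_j-f_j\ast\rho_\ve$ of a Littlewood-Paley block with a dilate of $\eta$ at the
cost of a factor $2$, after which \eqref{test} applies as it stands. The
mechanism of the lemma is classical: it is the one behind Wiener's local division
lemma (see e.g.\ \cite{rudin}), on which \cite{shapiro,BS} also rely.
\end{remark}

Finally, \cite[Remark 1.2]{LM} asks which finite measures satisfy \eqref{lower}.
The same lemma shows that the answer is given by Shapiro's Tauberian condition
\cite{shapiro}.

\begin{proposition}\label{p1}
Fix $s>0$, and let $\rho$ be a finite measure with $\rho(\R^n)=1$. Then
\eqref{lower} holds for all $1\le p,q\le\infty$ if and only if
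\begin{equation}\label{tauber}
\text{for each }\xi\ne0\text{ there is some }\tau>0\text{ such that }
\widehat\rho(\tau\xi)\ne1.
\end{equation}
\end{proposition}

Section \ref{s2} contains the notation and the lemma. Theorem \ref{t1} is proved
in Section \ref{s3} and Theorem \ref{t2} in Section \ref{s4}. Proposition
\ref{p1}, which is not needed for the two theorems, is proved in Section \ref{s5}.

\section{Preliminaries}\label{s2}

Functions may be complex valued, and
$\widehat u(\xi)=\int e^{-ix\cdot\xi}u(x)\,dx$. Implicit constants may depend on
$n,s,p,q$ and on the kernels, but not on $f$ or on the scales $t,\ve$. We use
freely Young's inequality $\|g\ast u\|_{L^p}\le\|g\|_{L^p}\|u\|_{L^1}$ and the
rules $\|u_t\|_{L^1}=\|u\|_{L^1}$ and $(u\ast v_\tau)_t=u_t\ast v_{\tau t}$.

\subsection{Dyadic blocks and the Besov norm}

We take the same definition as \cite{LM}. Fix $\zeta\in\sr$ such that
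$\widehat\zeta=1$ near $\overline B(0,1)$ and
$\supp\widehat\zeta\subset B(0,2)$, and set $\va:=\zeta_{1/2}-\zeta$. For
$f\in L^p$, let $f_0:=f\ast\zeta$ and $f_j:=f\ast\va_{2^{1-j}}$, $j\ge1$. Then
$f=\sum_{j\ge0} f_j$ in $\sr'$, and
\[
\|f\|_{B^s_{p,q}}:=\|f\|_{L^p}+|f|_{B^s_{p,q}},\quad\text{where }
|f|_{B^s_{p,q}}:=\big\|\big(2^{sj}\|f_j\|_{L^p}\big)_{j\ge0}\big\|_{\ell^q}.
\]
We label the blocks by their scale: $f^t:=f_j$ when $2^{-j-1}<t\le2^{-j}$. The
kernel that defines $f^t$ has its Fourier transform supported in
$\{|\xi|\le2/t\}$ and, if $t\le1/2$, also in $\{|\xi|\ge1/(4t)\}$. Hence
\begin{equation}\label{blocks}
f^t\ast\zeta_{t/2}=f^t\ \text{ if }0<t\le1,\qquad
f^t\ast\zeta_{8t}=0\ \text{ if }0<t\le1/2.
\end{equation}
For $h:(0,\infty)\to[0,\infty)$, let $\|h\|_{s,q}$ be the norm of $t^{-s}h(t)$ in
$L^q((0,\infty),dt/t)$. With $F(t):=\|f^t\|_{L^p}$ for $t\le 1$ and $F(t):=0$ for
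$t>1$, we have
\begin{equation}\label{scale}
\|F\|_{s,q}\sim|f|_{B^s_{p,q}},\qquad\text{and}\qquad
\|F(r\,\cdot)\|_{s,q}=r^s\|F\|_{s,q},\ \ \forall\, r>0.
\end{equation}

\subsection{Mollifiers at low and high frequencies}

\begin{lemma}\label{key}
Let $u\in L^1$ have integral $1$. There is some $\lambda\in(0,1)$ such that, for
all $g\in L^p$ and $t>0$:
\begin{enumerate}
\item[(a)] if $g\ast\zeta_t=g$, then
$\|g\|_{L^p}\le2\|g\ast u_{\lambda t}\|_{L^p}$;
\item[(b)] if $g\ast\zeta_{\lambda t}=0$, then
$\|g\|_{L^p}\le2\|g-g\ast u_t\|_{L^p}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By dominated convergence,
$\|\zeta-\zeta\ast u_\lambda\|_{L^1}\le
\int\|\zeta-\zeta(\cdot-\lambda y)\|_{L^1}|u(y)|\,dy\to0$ as $\lambda\to0$, and
the same holds with $u$ and $\zeta$ exchanged. Choose $\lambda\in(0,1)$ such that
$\zeta-\zeta\ast u_\lambda$ and $u-u\ast\zeta_\lambda$ have $L^1$ norm at most
$1/2$. In cases (a) and (b) we have, respectively,
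\[
g-g\ast u_{\lambda t}=g\ast(\zeta-\zeta\ast u_\lambda)_t
\qquad\text{and}\qquad
g\ast u_t=g\ast(u-u\ast\zeta_\lambda)_t.
\]
The right-hand sides have $L^p$ norm at most $\|g\|_{L^p}/2$, and the triangle
inequality gives the result.
\end{proof}

\section{Proof of Theorem \ref{t1}}\label{s3}

\begin{proof}
Take $\lambda$ from Lemma \ref{key} with $u=\rho$, and set $c:=\lambda/8$. If
$0<\ve<1$, then $f^{c\ve}\ast\zeta_{\lambda\ve}=0$ by \eqref{blocks}. Since
$f^{c\ve}$ is the convolution of $f$ with a dilate of $\va$, item (b) yields
\[
F(c\ve)\le2\|f^{c\ve}-f^{c\ve}\ast\rho_\ve\|_{L^p}
\le2\|\va\|_{L^1}\|f-f\ast\rho_\ve\|_{L^p}.
\]
If $\ve\ge1$, we simply use $F(c\ve)\lesssim\|f\|_{L^p}$. As $s>0$, these two
bounds give $\|F(c\,\cdot)\|_{s,q}\lesssim[f]_\rho+\|f\|_{L^p}$. By
\eqref{scale}, this proves \eqref{lower}.
\end{proof}

\section{Proof of Theorem \ref{t2}}\label{s4}

\begin{proof}
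The implication ``$1\implies2$'' is obvious. For ``$3\implies1$'', take $p=q=1$
and $f=\eta=\zeta$. This function has integral $1$, and it belongs to
$B^s_{1,1}$ because its blocks vanish for $j\ge2$.

We now prove ``$2\implies3$''. By Theorem \ref{t1}, it is enough to show that
$[f]_\rho\lesssim|f|_{B^s_{p,q}}$ for $f\in B^s_{p,q}$. Normalize $\eta$ so that
$\int\eta=1$, and let $w(\tau):=\|\eta-\eta\ast\rho_\tau\|_{L^1}$, $\tau>0$. This
function is bounded, so \eqref{test} gives $\|w\|_{s,1}<\infty$. Take $\lambda$
from Lemma \ref{key} with $u=\eta$, and set $c:=\lambda/2$.

\medskip
\noindent{\it Step 1.} Estimate of one block.\\
Let $\ve>0$ and $0<t\le1$. By \eqref{blocks}, the function
$g:=f^t-f^t\ast\rho_\ve$ satisfies $g\ast\zeta_{t/2}=g$. Item (a) yields
\begin{equation}\label{one}
\|g\|_{L^p}\le2\|g\ast\eta_{ct}\|_{L^p}
=2\big\|f^t\ast(\eta-\eta\ast\rho_{\ve/(ct)})_{ct}\big\|_{L^p}
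\le2F(t)\,w\Big(\frac\ve{ct}\Big).
\end{equation}

\noindent{\it Step 2.} Summation.\\
Since $\|f_j\|_{L^p}\le2^{-sj}|f|_{B^s_{p,q}}$, the series $f=\sum_j f_j$
converges in $L^p$. Each interval $(2^{-j-1},2^{-j}]$ has measure $\ln2$ for
$dt/t$. Using \eqref{one} and then setting $\tau=\ve/(ct)$, we get
\begin{align*}
\|f-f\ast\rho_\ve\|_{L^p}
&\le\sum_{j\ge0}\|f_j-f_j\ast\rho_\ve\|_{L^p}
=\frac1{\ln2}\int_0^1\|f^t-f^t\ast\rho_\ve\|_{L^p}\,\frac{dt}t\\
&\le\frac2{\ln2}\int_0^\infty F\Big(\frac\ve{c\tau}\Big)\,w(\tau)\,
\frac{d\tau}\tau.
\end{align*}
Take the norm $\|\cdot\|_{s,q}$ in the variable $\ve$. By Minkowski's integral
inequality and \eqref{scale},
\[
[f]_\rho\le\frac2{\ln2}\,\|F\|_{s,q}\int_0^\infty(c\tau)^{-s}w(\tau)\,
\frac{d\tau}\tau\lesssim\|w\|_{s,1}\,|f|_{B^s_{p,q}}.\qedhere
\]
\end{proof}

\section{Further results}\label{s5}

When $\rho$ is a finite measure, we set
$f\ast\rho_\ve(x):=\int f(x-\ve y)\,d\rho(y)$. The function
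$\ve\mapsto\|f-f\ast\rho_\ve\|_{L^p}$ is lower semicontinuous (by duality with
$C_c^\infty$), so $[f]_\rho$ is well defined. We also note that item (a) of Lemma
\ref{key} holds, with the same proof, when $u$ is a finite measure with
$u(\R^n)=1$. The sufficiency part below is the usual localization argument of
Tauberian theory, as in \cite{shapiro}.

\begin{proof}[Proof of Proposition \ref{p1}]
{\it Necessity.} Suppose that $|\omega|=1$ and $\widehat\rho(\tau\omega)=1$ for
all $\tau>0$. For $j\ge1$, the function $f(x):=e^{i2^j\omega\cdot x}$ satisfies
$f\ast\rho_\ve=f$ and $f_j=\widehat\va(2\omega)f=f$. With $p=\infty$, estimate
\eqref{lower} would give $2^{sj}\lesssim1$ for all $j$, which is false. (If
$\rho$ is real, the real and imaginary parts of $f$ provide real valued
counterexamples.)

\medskip
\noindent{\it Sufficiency.} Let $\sigma:=\delta_0-\rho$, so that
$f-f\ast\rho_\ve=f\ast\sigma_\ve$. Given $\xi\ne0$, choose $\tau>0$ such that
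$m:=\widehat\sigma(\tau\xi)\ne0$. The measure
$u:=m^{-1}e^{-i\xi\cdot x}\sigma_\tau$ has total mass $1$. Item (a), applied to
$e^{-i\xi\cdot x}g$ with $t=1/\lambda$, shows that
$|m|\,\|g\|_{L^p}\le2\|g\ast\sigma_\tau\|_{L^p}$ whenever
$\supp\widehat g\subset B:=B(\xi,\lambda)$. By scaling, for every $t>0$,
\begin{equation}\label{local}
\supp\widehat g\subset t^{-1}B\implies
|m|\,\|g\|_{L^p}\le2\|g\ast\sigma_{\tau t}\|_{L^p}.
\end{equation}
Cover $K:=\{1/4\le|\xi|\le2\}$ with finitely many such balls $B_k$, and let
$\tau_k$ be the corresponding numbers. Choose $\psi^k\in\sr$ with
$\supp\widehat{\psi^k}\subset B_k$ and $\sum_k\widehat{\psi^k}=1$ near $K$. If
$t<t_0:=\min\{1/2,\min_k\tau_k^{-1}\}$, then $f^t=\sum_kf^t\ast\psi^k_t$, and
\eqref{local} gives
\[
F(t)\lesssim\sum_k\|f^t\ast\psi^k_t\ast\sigma_{\tau_kt}\|_{L^p}
\lesssim\sum_k\|f-f\ast\rho_{\tau_kt}\|_{L^p}.
\]
If $t\ge t_0$, then $F(t)\lesssim\|f\|_{L^p}$. Taking the norm $\|\cdot\|_{s,q}$
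proves \eqref{lower}.
\end{proof}

\begin{remark}
Section \ref{s4} uses the absolute continuity of $\rho$ only through
\eqref{lower}. Theorem \ref{t2} is therefore valid for every finite measure of
total mass $1$ that satisfies \eqref{tauber}.
\end{remark}

\end{document}
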